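\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\e}{\varepsilon}

\title[Sparse partitions: a short proof]{A Short Proof that Graphs with Bounded Clique Number have Sparse Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao and Insley showed that, for fixed $r$ and any $0<\e\le 1/2$, the vertices of a graph with clique number at most $r$ can be split into polynomially many (in $1/\e$) sets $S$, each inducing a subgraph of maximum degree at most $\e|S|$. We give a short, elementary proof of this theorem, based on a single extremal choice for each clique size. The proof uses $O_r\big((1/\e)^{2r-1}\log(1/\e)\big)$ sets, which lowers the exponent from quadratic to linear in $r$.
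\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is \textit{$H$-free} if none of its induced subgraphs is a copy of $H$. Erd\H{o}s and Hajnal~\cite{EH} conjectured that forbidding any one graph in this way forces a clique or a stable set of polynomial size. A closely related line of work asks for sets which are only approximately cliques or stable sets, but which have linear size. Call $S\subseteq V(G)$ \textit{strongly $\e$-restricted} if the maximum degree of $G[S]$, or that of its complement, is at most $\e|S|$. The starting point is a theorem of R\"odl~\cite{Rodl}.

\begin{theorem}[R\"odl]\label{rodl}
Given a graph $H$ and $\e>0$, there is a $\delta>0$ such that each $H$-free graph $G$ has a strongly $\e$-restricted set of at least $\delta|G|$ vertices.
\end{theorem}

Fox and Sudakov~\cite{FS} conjectured that $\delta$ can be taken polynomial in $\e$, and Buci\'c, Fox and Pham~\cite{BFP} proved that, for each $H$, this is equivalent to the conjecture of Erd\H{o}s and Hajnal.

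Can the whole vertex set be divided into a few such sets? Repeated use of Theorem~\ref{rodl} covers all but a tiny proportion of the vertices. The trouble lies with those that remain, since adding even one vertex to a set can ruin its maximum degree. This was overcome by Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS}.

\begin{theorem}[Chudnovsky, Scott, Seymour and Spirkl]\label{csss}
Given a graph $H$ and $\e>0$, there is an $N$ such that the vertex set of each $H$-free graph is a disjoint union of at most $N$ strongly $\e$-restricted sets.
\end{theorem}

Fox, Nguyen, Scott and Seymour~\cite{FNSS} asked whether $N$ can be taken polynomial in $1/\e$; when it can, $H$ is said to have the \textit{strong polynomial R\"odl property}. They proved this for $H=P_4$, and left it open even for the triangle. Gir\~ao and Insley~\cite{GI} then settled the case of all complete graphs, in the following stronger form.

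\begin{theorem}[Gir\~ao and Insley]\label{gi}
Let $r\ge 2$ be an integer. There is a constant $C_r>0$ such that, whenever $0<\e\le 1/2$ and $G$ is $K_{r+1}$-free, $V(G)$ has a partition into at most $(1/\e)^{C_r}$ sets $S$ for which $G[S]$ has maximum degree at most $\e|S|$.
\end{theorem}

The purpose of this note is to give a much shorter proof of Theorem~\ref{gi}. The argument of~\cite{GI}, which develops that of~\cite{CSSS}, grows a sequence of sparse sets in which every pair is robustly dense. Each time a set is added, the earlier sets are refined and randomly split, the partition is repaired, and a hierarchy of parameters is updated. Our proof has no such iteration. For each $k$ we choose, independently of all other choices, a product of $k$ sets which is richest in $k$-cliques in a suitable sense. Two inequalities between consecutive maxima show that the factors of these products can absorb the vertices left over by the greedy procedure.

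From~\cite{CSSS,GI} we keep the plan of covering most vertices greedily and adding the rest to large sparse sets in which they have few neighbours. From~\cite{GI} we also keep the observation that losses exponential in a power of $1/\e$ are affordable. Maximising a count divided by a power of the size is a familiar device: see the $\alpha$-maximal graphs of Tomon~\cite{Tomon}, and compare the work of Peng, R\"odl and Ruci\'nski~\cite{PRR} on finding one large robustly dense pair. The new step is the comparison of such maxima across different clique sizes, in Lemma~\ref{key}.

\section{Proofs}

Let $G$ be a graph and let $\e>0$. As in~\cite{GI}, a set $S\subseteq V(G)$ is \textit{$\e$-sparse} if each of its vertices has at most $\e|S|$ neighbours in $S$. A set $B\subseteq V(G)$ is \textit{$\e$-sparse to $S$} if each vertex of $B$ has at most $\e|S|$ neighbours in $S$; we do not require $B$ and $S$ to be disjoint. Parts of a partition may be empty, and logarithms are natural.

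We prove Theorem~\ref{gi} with the following explicit dependence on $\e$.

\begin{theorem}\label{main}
Let $r\ge 2$ be an integer. There is a constant $D_r\ge 1$ such that, whenever $0<\e\le 1/2$ and $G$ is $K_{r+1}$-free, $V(G)$ has a partition into at most $D_r(1/\e)^{2r-1}\log(1/\e)$ sets which are $\e$-sparse.
\end{theorem}

Since $\log(1/\e)\le 1/\e$ and $1/\e\ge 2$, this gives Theorem~\ref{gi} with $C_r=2r+\log_2 D_r$.

Our first lemma is the greedy covering used in~\cite{GI}. We include the proof.

\begin{lemma}\label{greedy}
Let $r\ge 2$ be an integer, let $0<\delta,\gamma<1$, and let $X$ be a set of vertices in a $K_{r+1}$-free graph. Then all but at most $\gamma|X|$ vertices of $X$ can be covered by at most $\lceil\delta^{1-r}\log(1/\gamma)\rceil$ disjoint $\delta$-sparse subsets of $X$, each of size at least $\gamma\delta^{r-1}|X|$.
\end{lemma}

\begin{proof}
If a set $Y$ is not $\delta$-sparse, then some vertex of $Y$ has more than $\delta|Y|$ neighbours in $Y$, and passing to these neighbours lowers the clique number. Stable sets are $\delta$-sparse, so this can happen at most $r-1$ times in succession. Hence every set $Y$ has a $\delta$-sparse subset of size at least $\delta^{r-1}|Y|$.

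Remove such subsets from $X$ one at a time, stopping as soon as at most $\gamma|X|$ vertices remain. Each removed set has size at least $\gamma\delta^{r-1}|X|$. After $t$ removals at most $e^{-t\delta^{r-1}}|X|$ vertices remain, which gives the bound on the number of sets.
\end{proof}

The next lemma is the heart of the proof. It says that the vertices fall into boundedly many classes, each of which is sparse to a set that is not too much smaller than the class itself.

\begin{lemma}\label{key}
Let $r\ge 2$ be an integer, let $0<\eta<1$, and put $\theta=\eta^r/(r+1)$. If $G$ is $K_{r+1}$-free, then there are a partition $V(G)=B_1\cup\dots\cup B_m$ with $m\le r^2$ and sets $S_1,\dots,S_m\subseteq V(G)$, not necessarily disjoint, such that for each $1\le i\le m$,
\begin{itemize}
\item $B_i$ is $\eta$-sparse to $S_i$;
\item $|S_i|\ge\theta^{1/\theta}|B_i|$.
\end{itemize}
\end{lemma}

\begin{proof}
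We may assume that $G$ has a vertex. Let $\omega\le r$ be its clique number. A \textit{$k$-box} is a product $Q=X_1\times\dots\times X_k$ of subsets of $V(G)$, called its \textit{sides}. Write $c(Q)$ for the number of tuples in $Q$ whose entries are pairwise adjacent (and so distinct). There is just one $0$-box; it has no sides, and $|Q|=c(Q)=1$. For $0\le k\le\omega+1$, define
\[
w_k=\max\big\{c(Q)/|Q|^{1-\theta} : Q\text{ is a nonempty $k$-box}\big\},
\]
and fix a $k$-box $Q_k$ attaining the maximum. Thus $c(Q)\le w_k|Q|^{1-\theta}$ for every $k$-box $Q$, empty or not. Note that $w_0,\dots,w_\omega>0$ and $w_{\omega+1}=0$. Let $R_k$ be the set of vertices which have more than $\eta|X|$ neighbours in every side $X$ of $Q_k$. In particular, $R_0=V(G)$.

\medskip

\noindent\textbf{Claim 1:} If $0\le k\le\omega$, then $w_{k+1}\ge\theta w_k|R_k|^\theta$.

\noindent\textbf{Proof:} We may assume that $R_k$ is nonempty. Write $Q_k=X_1\times\dots\times X_k$, take any $v\in R_k$, and put $Y_j=X_j\cap N(v)$ and $P=Y_1\times\dots\times Y_k$. The set $Q_k\setminus P$ is the disjoint union of the $k$ boxes
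\[
P_j=Y_1\times\dots\times Y_{j-1}\times(X_j\setminus Y_j)\times X_{j+1}\times\dots\times X_k\qquad(1\le j\le k).
\]
Let $p_j=|P_j|/|Q_k|$. As $|P|\ge\eta^r|Q_k|$, we have $\sum_jp_j\le 1-\eta^r$. By the choice of $Q_k$ and the weighted AM--GM inequality,
\[
c(P_j)\le w_k|P_j|^{1-\theta}=p_j^{1-\theta}c(Q_k)\le(p_j+\theta)c(Q_k).
\]
Therefore
\[
c(P)=c(Q_k)-\sum_{j=1}^k c(P_j)\ge(\eta^r-r\theta)c(Q_k)=\theta c(Q_k).
\]
Each clique counted by $c(P)$ extends to a larger one by adding $v$. Summing over $v\in R_k$ gives $c(Q_k\times R_k)\ge\theta c(Q_k)|R_k|$, and dividing by $(|Q_k||R_k|)^{1-\theta}$ proves the claim.

\medskip

\noindent\textbf{Claim 2:} If $0\le k<\omega$ and $X$ is a side of $Q_{k+1}$, then $w_{k+1}\le w_k|X|^\theta$.

\noindent\textbf{Proof:} Let $Q$ be the product of the other $k$ sides of $Q_{k+1}$. Then
\[
c(Q_{k+1})\le|X|\,c(Q)\le w_k|X||Q|^{1-\theta},
\]
and dividing by $|Q_{k+1}|^{1-\theta}=(|X||Q|)^{1-\theta}$ proves the claim.

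\medskip

Together, the claims show that for $0\le k<\omega$, every side of $Q_{k+1}$ has size at least $\theta^{1/\theta}|R_k|$. Moreover, Claim 1 shows that $R_\omega$ is empty, since $w_{\omega+1}=0<w_\omega$.

List the sides of $Q_1,\dots,Q_\omega$ as $S_1,\dots,S_m$, with repetitions, so that $m=1+\dots+\omega\le r^2$. Every vertex $v$ belongs to $R_0$ but not to $R_\omega$, so $v\in R_k\setminus R_{k+1}$ for some $0\le k<\omega$. Then $v$ has at most $\eta|S_i|$ neighbours in some side $S_i$ of $Q_{k+1}$; choose one such $k$ and $i$, and place $v$ in $B_i$. The first bullet now holds by construction. The second holds because $B_i\subseteq R_k$ when $S_i$ is listed as a side of $Q_{k+1}$.
\end{proof}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
\delta=\frac{\e}{2},\qquad\eta=\frac{\delta}{4r^2},\qquad\theta=\frac{\eta^r}{r+1}.
\]
Take sets $B_1,\dots,B_m$ and $S_1,\dots,S_m$ from Lemma~\ref{key}, numbered so that $|S_1|\le\dots\le|S_m|$. Choose in turn disjoint sets $T_i\subseteq S_i$ with $|T_i|=\lfloor|S_i|/r^2\rfloor$. This is possible because $T_1,\dots,T_{i-1}$ contain at most $(r^2-1)|S_i|/r^2$ vertices in total.

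Apply Lemma~\ref{greedy} to each $T_i$ with $\gamma=1/2$, obtaining a family $\mathcal A_i$ of $\delta$-sparse sets, and let $U$ be the set of vertices covered by $\mathcal A_1\cup\dots\cup\mathcal A_m$. Then apply Lemma~\ref{greedy} to each $B_i\setminus U$ with $\gamma=\theta^{2/\theta}$, obtaining a family $\mathcal B_i$ of $\delta$-sparse sets and a set $L_i\subseteq B_i\setminus U$ of uncovered vertices. The members of these $2m$ families, together with $L_1,\dots,L_m$, partition $V(G)$, and
\[
|L_i|\le\theta^{2/\theta}|B_i|\le\theta^{1/\theta}|S_i|\le\eta^r|S_i|.
\]

We now distribute each nonempty $L_i$ among the members of $\mathcal A_i$. For such an $i$ we have $|S_i|\ge\eta^{-r}\ge r^2$, and so $|T_i|/2\ge|S_i|/(4r^2)=(\eta/\delta)|S_i|$. By Lemma~\ref{greedy}, it follows that
\begin{itemize}
\item $\sum_{A\in\mathcal A_i}\delta|A|\ge\delta|T_i|/2\ge\eta|S_i|$;
\item each $A\in\mathcal A_i$ satisfies $\delta|A|\ge\delta^r|T_i|/2\ge\delta^{r-1}\eta|S_i|\ge\eta^r|S_i|\ge|L_i|$.
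\end{itemize}
A vertex $v\in L_i$ has at most $\eta|S_i|$ neighbours in $S_i$. So, by the first bullet, there is some $A\in\mathcal A_i$ in which $v$ has at most $\delta|A|$ neighbours; assign $v$ to one such $A$. Let $A^+$ consist of $A$ and all the vertices assigned to it. Each vertex of $A^+$ has at most $\delta|A|$ neighbours in $A$ and, by the second bullet, at most $|L_i|\le\delta|A|$ neighbours in $A^+\setminus A$. Hence $A^+$ is $\e$-sparse.

Replacing each such $A$ by $A^+$, we obtain a partition of $V(G)$ into at most
\[
2r^2\big\lceil\delta^{1-r}(2/\theta)\log(1/\theta)\big\rceil
\]
sets, each of them $\e$-sparse. Since $\delta=\e/2$ and $1/\theta=(r+1)(8r^2/\e)^r$, this number is at most $D_r(1/\e)^{2r-1}\log(1/\e)$ for some $D_r$ depending only on $r$.
\end{proof}

\section{Concluding remarks}

The exponent in Theorem~\ref{main} has the right order of growth in $r$. Indeed, Brada\v{c}~\cite{Bradac} proved that for each fixed $s\ge 3$, the Ramsey number $R(s,k)$ is at least $k^{s-1-o(1)}$ as $k\to\infty$. Taking $s=r+1$ and $k=\lfloor 1/(2\e)\rfloor$ gives, as $\e\to 0$, a $K_{r+1}$-free graph with at least $(1/\e)^{r-o(1)}$ vertices and no stable set of size $k$. An $\e$-sparse set $S$ with $|S|\ge 1/\e$ would contain a stable set of size at least $|S|/(\e|S|+1)\ge k$. So every $\e$-sparse set in this graph has fewer than $1/\e$ vertices, and at least $(1/\e)^{r-1-o(1)}$ of them are needed to cover it. The best exponent for small $\e$ therefore lies between $r-1$ and $2r-1$, and it would be interesting to determine it.

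Our argument does not settle the following conjecture from~\cite{GI}. For a general $H$, a leftover vertex may be almost complete to a sparse set, or almost anticomplete to a dense one, and then it cannot be absorbed as above.

\begin{conjecture}[Gir\~ao and Insley]
If the Erd\H{o}s--Hajnal conjecture holds for $H$, then $H$ has the strong polynomial R\"odl property.
\end{conjecture}

\end{document}
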